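\documentclass[12pt]{amsart}
\usepackage[left=2.8cm,top=2.8cm,right=2.8cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,bm,hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cg}{\mathfrak{C}_{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\im}{\textup{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Vir}{\textup{Vir}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]

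\title[Convergence of General Genus Zhu Recursion]{Convergence of General Genus Zhu Recursion for Virasoro and W-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The genus $g$ Zhu recursion of Tuite and Welby for a vertex operator algebra (VOA) is an identity of formal series. We prove that it is an identity of convergent meromorphic differentials, on the whole Schottky parameter space, for every universal principal W-algebra that is simple and whose noncritical level avoids an explicit set of Liouville numbers. This includes the Virasoro VOA at every central charge outside $(-\infty,1]$. For the Virasoro VOA, our arithmetic condition is necessary and sufficient for convergence of sewing in arbitrary local coordinates. We also determine the central charges at which the Schottky partition function of genus $g\ge 2$ converges on no open set. They are dense in $(-\infty,1]$, so the recursion cannot be made analytic for all VOAs.
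\end{abstract}
\maketitle

\section{Introduction}
Zhu recursion \cite{Z} reduces the torus $n$-point functions of a Vertex Operator Algebra (VOA) to $(n-1)$-point functions. Tuite and Welby \cite[Theorem~4.2]{TW1} extended it to all genera for every simple self-dual VOA of CFT type, and later to modules \cite{TW2}. The coefficients in their recursion are meromorphic on the Riemann surface, but the correlation functions are formal series in the Schottky parameters. This paper concerns the convergence of those series.

Gui \cite{G} proved that sewing converges for $C_2$-cofinite VOAs; see also \cite{GZ,CC}. The Heisenberg and lattice VOAs can be computed explicitly \cite{T}. For unitary theories arising from conformal nets, such as the Virasoro VOA with real $c\ge1$, the estimates needed for sewing are provided by Henriques and Tener \cite{HT}. Liouville theory gives Virasoro blocks in every genus for real $c>25$ and almost all principal series internal weights \cite{GKRV,BGKRX}. For complex $c$, Le Floch \cite{LF1,LF2} treats blocks on the sphere and the torus by means of instanton sums, and finds a small denominator condition similar to \eqref{eq:B} below.

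We treat all genera, with neither cofiniteness nor unitarity. Let $\W_t(\g)$ be the universal principal W-algebra of a simple Lie algebra $\g$ at level $t-h^\vee$, where $t\ne0$. For $\g=\mathfrak{sl}_2$ this is the Virasoro VOA with $c=13-6t-6/t$. For a positive irrational $t$ define
\begin{align}\label{eq:B}
B(t):=\limsup_{p+q\to\infty}\frac{1}{pq}\log^+\frac{1}{|pt-q|}\in[0,\infty],
\end{align}
where $p,q$ are positive integers, and put $B(t):=0$ for all other $t$. Note that $B(t)=B(1/t)$. The set where $B>0$ consists of Liouville numbers and has Hausdorff dimension zero. We show that $B(t)=0$ is sufficient for convergence, and that for the Virasoro VOA it is the exact condition for convergence of sewing.

Section~2 recalls the Schottky scheme and defines sewing series in arbitrary local coordinates. Section~3 bounds the genus zero functions of the Heisenberg VOA. For a subVOA, this reduces convergence to a bound on the Fock space norm of the vectors that are inserted along each handle.

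Section~4 contains the main estimate. It concerns the reflection operator of Liouville theory \cite{ZZ}, which is also the R-matrix of Maulik and Okounkov \cite{MO}. We bound this operator for real $c\le1$ and non-real momentum by an energy identity, and reach the required parameters by two applications of the maximum principle. The auxiliary boson and the cubic operator used in the identity come from \cite{AFLT,MO}.

Section~5 proves our main results (Theorems~\ref{th:conv} and~\ref{th:Zhu}). If $\W_t(\g)$ is simple and $B(t)=0$, then all its sewing series converge. Its genus $g$ correlation functions converge on the whole Schottky parameter space, and Zhu recursion holds for the resulting meromorphic differentials. The hypotheses hold for every $t\notin[0,\infty)$ and for almost every $t>0$.

Section~6 proves the converse for the simple Virasoro VOA (Theorem~\ref{th:Vir}). Sewing converges if and only if $B(t)=0$. The Schottky partition function of genus $g\ge2$ converges on some open set if and only if $B(t)<\infty$. We end with the questions that remain open.

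\section{The Schottky Uniformization and Sewing Series}
\subsection{The Schottky uniformization}
We follow the conventions of \cite{TW1}. Let $g\ge2$ and $\I=\{\pm1,\dots,\pm g\}$. The Schottky parameter space $\Cg$ consists of the $w_a\in\C$ and $\rho_a=\rho_{-a}\ne0$, for $a\in\I$, with
\[
|w_a-w_b|>|\rho_a|^{1/2}+|\rho_b|^{1/2},\qquad a\ne b.
\]
Let $\calC_a$ be the circle $|z-w_a|=|\rho_a|^{1/2}$, and let $\D$ be the common exterior of these circles. The maps $\gamma_az=w_{-a}+\rho_a/(z-w_a)$ generate a Schottky group $\Gamma$. They identify $\calC_a$ with $\calC_{-a}$, producing a surface $\mathcal{S}_g$ of genus $g$.

For $N\ge2$ and distinct limit points $A_0,\dots,A_{2N-2}$ of $\Gamma$, the Bers kernel is
\[
\psi_N(x,y):=\sum_{\gamma\in\Gamma}\frac{\gamma'(x)^N}{\gamma x-y}\prod_{j=0}^{2N-2}\frac{y-A_j}{\gamma x-A_j}.
\]
We use the following properties \cite{Be,TW1,TW2}. For finite $x\in\D$, the function $\psi_N(x,y)-(x-y)^{-1}$ is holomorphic in $y$ near $\overline{\D}\cap\C$ and is $O(y^{2N-2})$ at infinity. For $a>0$ we have
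\begin{align}\label{eq:theta}
\psi_N(x,y)-\psi_N(x,\gamma_ay)\gamma_a'(y)^{1-N}=\sum_{\ell=0}^{2N-2}\theta_a(x;\ell)(y-w_a)^\ell,
\end{align}
where the $\theta_a(x;\ell)dx^N$ are holomorphic $N$-forms on $\mathcal{S}_g$.

\subsection{Correlation functions and sewing series}
Let $V=\bigoplus_{n\ge0}V_n$ be a VOA with $V_0=\C\vac$. The genus zero function $Z^{(0)}(v_1,y_1;\dots;v_m,y_m)$ is the rational function given by the coefficient of $\vac$ in $Y(v_1,y_1)\cdots Y(v_m,y_m)\vac$. If $L(1)V_1=0$, then $V$ has a unique invariant bilinear form with $\langle\vac,\vac\rangle=1$, and this form is non-degenerate exactly when $V$ is simple \cite{Li}. In that case define the \emph{Casimir vectors}
\[
\Omega_n:=\sum_{b}b\otimes\overline{b}\in V_n\otimes V_n,
\]
where $\{b\}$ and $\{\overline b\}$ are dual bases of $V_n$. The genus $g$ correlation functions of \cite{TW1} are
\begin{align}\label{eq:Zg}
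Z_V^{(g)}(\bm{v},\bm{y}):=\sum_{n_1,\dots,n_g\ge0}\rho_1^{n_1}\cdots\rho_g^{n_g}\sum_{b_a\in V_{n_a}}
Z^{(0)}(\bm{v},\bm{y};\overline b_1,w_{-1};b_1,w_1;\dots;\overline b_g,w_{-g};b_g,w_g).
\end{align}
The partition function $Z_V^{(g)}$ is the case with no insertions. Convergence always means absolute convergence of the outer sum.

We also allow general local coordinates, as in \cite{H,G}. A \emph{chart} is a univalent map $f$ from a neighbourhood of the closed unit disc to $\C$. Write $f(z)-f(0)=f'(0)\exp(\sum_{k\ge1}\mu_kz^{k+1}\partial_z)z$ and put
\[
U(f):=f'(0)^{L(0)}\exp\Big(\sum_{k\ge1}\mu_kL(k)\Big).
\]
Charts $\bm f=(f_1,\dots,f_m)$ under which the closed disc has pairwise disjoint images define a functional
\[
\Phi_{\bm f}(v_1\otimes\dots\otimes v_m):=Z^{(0)}\big(U(f_1)v_1,f_1(0);\dots;U(f_m)v_m,f_m(0)\big).
\]
Take finitely many spheres, each with such a family of charts. Group some of the charts into disjoint pairs $e$, and attach a fixed vector to each remaining chart. Inserting $\Omega_{n_e}$ in each pair and multiplying the functionals gives a number $Z_{\bm n}$. We call
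\[
\sum_{\bm n}Z_{\bm n}\prod_e\zeta_e^{n_e}
\]
a \emph{sewing series}. It describes the surface on which the coordinates of the pair $e$ are identified by $zz'=\zeta_e$. We say that $V$ has \emph{convergent sewing} if every sewing series converges whenever all $|\zeta_e|<1$.

The series \eqref{eq:Zg} is the case of one sphere with
\begin{align}\label{eq:affine}
f_a(z)=w_a+r_az,\qquad \zeta_a=\frac{\rho_a}{r_ar_{-a}},
\end{align}
and small affine charts at the points $y_k$. On $\Cg$, with distinct finite $y_k\in\D$, we may take $r_a$ slightly larger than $|\rho_a|^{1/2}$, and then $|\zeta_a|<1$.

\section{Genus Zero Estimates for the Heisenberg VOA}
Let $M$ be the Heisenberg VOA on $\C^d$ with orthonormal generators $a^1,\dots,a^d$. For $\bQ\in\C^d$ we give it the conformal vector
\begin{align}\label{eq:omega}
\omega=\tfrac12\sum_ia^i(-1)^2\vac+\bQ(-2)\vac.
\end{align}
Let $\|\cdot\|$ be the Hilbert norm on $M$ for which $\|\vac\|=1$ and $a^i(k)^*=a^i(-k)$. It does not depend on $\bQ$. Tensor powers of $M$ carry the Hilbert tensor norm.

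\begin{lemma}\label{lem:Gauss}
We have $|\Phi_{\bm f}(v)|\le C\|v\|$ for all $v\in M^{\otimes m}$. The constant can be chosen locally uniformly in $\bQ$ and, for affine charts, in their centres and radii.
\end{lemma}
\begin{proof}
The functional factorizes over the $d$ generators, so let $d=1$ and $\bQ=Q$. The change of coordinates formula \cite{H} gives
\[
U(f)Y(a,z)U(f)^{-1}=f'(z)Y(a,f(z)-f(0))-Qf''(z)/f'(z).
\]
Let $\alpha_{ik}=a(k)/\sqrt k$, for $k\ge1$, act on the $i$th factor. By Wick's theorem, $\Phi_{\bm f}(v)$ is the vacuum coefficient of
\[
\exp\Big(\tfrac12\sum A_{ik,jl}\alpha_{ik}\alpha_{jl}+\sum\xi_{ik}\alpha_{ik}\Big)v,
\]
where
\[
\sum_{k,l}\sqrt{kl}\,A_{ik,jl}x^{k-1}y^{l-1}=\frac{f_i'(x)f_j'(y)}{(f_i(x)-f_j(y))^2}-\frac{\delta_{ij}}{(x-y)^2},\qquad
\sum_k\sqrt k\,\xi_{ik}x^{k-1}=-Q\frac{f_i''(x)}{f_i'(x)}.
\]
The Grunsky inequality for non-overlapping maps gives $\|A\|_{\rm op}\le1$. To recall why (cf.~\cite{BS}), let $e_{ik}$ equal $\sqrt{k/\pi}\,z^{k-1}/f_i'(z)$ at $f_i(z)$ for $|z|<1$, and vanish elsewhere. These functions are orthonormal in $L^2(\C)$. The number $-A_{ik,jl}$ is the matrix element of the unitary Beurling transform between $\overline{e_{jl}}$ and $e_{ik}$.

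For some $\vartheta<1$, the maps $f_i(z/\vartheta)$ are still charts with disjoint images. Their Grunsky matrix $A'$ satisfies $A_{ik,jl}=\vartheta^{k+l}A'_{ik,jl}$. Hence $\|A\|_{\rm op}\le\vartheta^2$ and $A$ is Hilbert--Schmidt. Also $\xi\in\ell^2$. Diagonalize the symmetric matrix $A$ by a unitary change of modes, and let $s_j$ be its singular values. The one-mode Gaussian integral then gives
\[
\|\Phi_{\bm f}\|^2\le \exp\big(\|\xi\|^2/(1-\vartheta^2)\big)\prod_j(1-s_j^2)^{-1/2}<\infty .
\]
This bound has the stated uniformity.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $V\subset M$ be a simple self-dual subVOA with conformal vector \eqref{eq:omega}. Then every sewing series of $V$ satisfies $|Z_{\bm n}|\le C\prod_e\|\Omega_{n_e}\|$, with the same uniformity.
\end{corollary}

The Casimir vectors involve inverse Gram matrices, whose size is not evident outside the unitary case. The next section provides the bound.

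\section{The Reflection Operator}
\subsection{Definition and poles}
Let $F=\bigoplus_nF_n$ be the rank one Fock space with modes $a_k$, $k\ne0$, and let $\pp(n)=\dim F_n$. For $P,Q\in\C$ put
\[
L_k(P,Q):=T_k+(P-kQ)a_k,\qquad T_k:=\tfrac12\sum_{j\ne0,k}a_ja_{k-j},\qquad k\neq0 .
\]
These operators generate a Virasoro module $F(P,Q)$, in which $\vac$ is a highest weight vector of weight $\frac12(P^2-Q^2)$ and $c=1-12Q^2$. The Heisenberg VOA with conformal vector \eqref{eq:omega} is $F(-Q,Q)$. We write
\[
t=\beta^2,\qquad P_{r,s}:=\frac{r\beta-s/\beta}{\sqrt2},\qquad Q=P_{1,1},
\]
so that $c=13-6t-6/t$.

Let $\iota(P,Q)$ be the map from the Verma module to $F(P,Q)$ that sends the highest weight vector to $\vac$. In degree $n$, and in the monomial bases, its determinant is a non-zero constant times
\begin{align}\label{eq:det}
\prod_{r,s\ge1,\;rs\le n}(P+P_{r,s})^{\pp(n-rs)};
\end{align}
see \cite{TK,Fr}. Define the \emph{reflection operator} $X=X(P,Q):=\iota(P,-Q)\iota(P,Q)^{-1}$. It preserves degrees, fixes $\vac$ and satisfies
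\begin{align}\label{eq:int}
XL_k(P,Q)=L_k(P,-Q)X.
\end{align}
Let $X_n$ be its restriction to $F_n$. For operators, $\|\cdot\|$ denotes the Hilbert--Schmidt norm, with inner product $(A,A')=\tr A^*A'$. Transposition is defined by $a_k^T=a_{-k}$ and preserves this inner product.

\begin{lemma}\label{lem:poles}
The matrix $X_n$ is symmetric, and $X_n\prod_{rs\le n}(P+P_{r,s})$ is a polynomial in $P,\beta,\beta^{-1}$.
\end{lemma}
\begin{proof}
Since $L_k(P,Q)^T=L_{-k}(P,-Q)$, the operator $X^T$ also satisfies \eqref{eq:int}. For generic $P$ the vector $\vac$ generates $F(P,Q)$, so $X^T=X$.

At a generic point of the divisor $P+P_{r,s}=0$, the kernel of $\iota(P,Q)$ is a submodule of the Verma module that is non-zero in degree $rs$. It therefore has dimension at least $\pp(n-rs)$ in degree $n$. This is the order of vanishing of \eqref{eq:det}, so the pole of the inverse is simple.
\end{proof}

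\subsection{An energy estimate}
\begin{proposition}\label{prop:energy}
Let $Q$ be real, $\Imm P\ne0$ and $0<\eps\le1$. If $\eps|\Imm P|\ge2\sqrt2\,|Q|$, then
\[
\log\|X_n\|\le\eps n+24\eps^{-4}\qquad\text{for all }n.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: an identity.} Let $a_k$ and $\tilde a_k$ act on the first and second factors of $F\otimes F$. With all indices non-zero, define
\[
H:=\sum_kT_k\tilde a_{-k}+\tfrac16\sum_{i+j+k=0}\tilde a_i\tilde a_j\tilde a_k,\qquad
K:=\sum_ka_k\tilde a_{-k},\qquad K':=\sum_kka_k\tilde a_{-k}.
\]
These preserve the total degree, and $H,K$ are self-adjoint. In terms of the two commuting bosons $a_k^\pm=(\tilde a_k\pm a_k)/\sqrt2$ we have
\[
H=\tfrac{\sqrt2}{6}\sum_{\pm}\sum_{i+j+k=0}a^\pm_ia^\pm_ja^\pm_k,\qquad K=\sum_{k>0}\big(a^+_{-k}a^+_k-a^-_{-k}a^-_k\big).
\]
Each cubic term preserves the degree of each boson, so $[H,K]=0$.

Put $\bX=X\otimes1$. Multiplying \eqref{eq:int} by $\tilde a_{-k}$ and summing over $k$ gives
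\[
[H,\bX]+P[K,\bX]+Q(K'\bX+\bX K')=0.
\]
Restrict to total degree $n$. The maps $[H,\cdot]$ and $[K,\cdot]$ commute and are self-adjoint for the Hilbert--Schmidt product. Hence $([K,\bX],[H,\bX])$ is real, and
\begin{align}\label{eq:imag}
\Imm\big([K,\bX],\,P[K,\bX]+Q(K'\bX+\bX K')\big)=0.
\end{align}
For $1\le k\le j$ define maps from $F_j$ to $F_{j-k}$ by
\[
E_{jk}:=X_{j-k}a_k,\qquad D_{jk}:=a_kX_j-E_{jk}.
\]
The blocks of $[K,\bX]$ and $K'\bX+\bX K'$ from $F_j\otimes F_{n-j}$ to $F_{j-k}\otimes F_{n-j+k}$ are $D_{jk}\otimes\tilde a_{-k}$ and $k(D_{jk}+2E_{jk})\otimes\tilde a_{-k}$, respectively. Both operators are antisymmetric by Lemma~\ref{lem:poles}, so the opposite blocks contribute equally to \eqref{eq:imag}. Moreover
\[
\|\tilde a_{-k}|_{F_m}\|^2=k\sigma_k(m),\qquad \sigma_k(m):=\sum_{i\ge0}\pp(m-ik).
\]
Since $Q$ is real, \eqref{eq:imag} becomes
\[
\sum_{1\le k\le j\le n}k\sigma_k(n-j)\Big(\Imm P\,\|D_{jk}\|^2+2kQ\Imm(D_{jk},E_{jk})\Big)=0.
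\]
The Cauchy--Schwarz inequality and the hypothesis on $P$ give
\begin{align}\label{eq:CS}
\sum_{1\le k\le j\le n}k\sigma_k(n-j)\|D_{jk}\|^2\le\frac{\eps^2}{2}\sum_{1\le k\le j\le n}k^3\sigma_k(n-j)\|E_{jk}\|^2.
\end{align}

\emph{Step 2: summation.} Let $u=e^{-\eps}$ and fix a cutoff $J$. The weights
\[
\pi(m):=\sum_{i\le m}\pp(i)u^{2i},\qquad \pi_k(m):=\sum_{i\le m}\sigma_k(i)u^{2i}
\]
increase with $m$ and satisfy $\pi\le\pi_k\le\pi/(1-u^{2k})$. Let $D_k$, $E_k$ and $y_k$ be the sums over $k\le j\le J$ of $u^{2j}\pi_k(J-j)$ times $\|D_{jk}\|^2$, $\|E_{jk}\|^2$ and $\|a_kX_j\|^2$, respectively. Put
\[
z:=\sum_{j\le J}u^{2j}\pi(J-j)\|X_j\|^2,\qquad z_k:=\frac{kz}{1-u^{2k}}.
\]
We have three inequalities:
\[
\sum_kkD_k\le\frac{\eps^2}2\sum_kk^3E_k,\qquad E_k\le u^{2k}(y_k+z_k),\qquad y_k\le\frac{E_k}{u^k}+\frac{D_k}{1-u^k}.
\]
The first is \eqref{eq:CS}, multiplied by $u^{2n}$ and summed over $n\le J$. The second follows from
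\[
\|E_{jk}\|^2=\|a_{-k}X_{j-k}\|^2=\|a_kX_{j-k}\|^2+k\|X_{j-k}\|^2.
\]
The third is convexity of the squared norm.

The last two inequalities give $(1-u^k)^2y_k\le ku^kz+D_k$. Multiply by $k$, sum, and apply the first two inequalities together with $\eps^2k^2u^k\le(1-u^k)^2$. The result is
\[
\sum_kk(1-u^k)^2y_k\le\frac32z\sum_kk^2u^k+\frac12\sum_kk(1-u^k)^2y_k .
\]
All the sums involving $y_k$ are finite. Hence $\sum_ky_k\le C_uz$, where $C_u:=6u(1-u)^{-5}$. Since $\sum_k\|a_kX_j\|^2=j\|X_j\|^2$, we obtain
\[
\sum_{j\le J}(j-C_u)\,u^{2j}\pi(J-j)\|X_j\|^2\le0 .
\]
Only boundedly many terms are negative, and $1\le\pi(J-j)\le\pi(\infty)<\infty$. Letting $J\to\infty$ shows that $A(u):=\sum_ju^{2j}\|X_j\|^2$ converges and that $uA'(u)\le2C_uA(u)$.

The argument so far did not use $\eps\le1$, so it applies to every smaller $u$. Integrating from $A(0)=1$ gives $\log A(u)\le3(1-u)^{-4}\le48\eps^{-4}$. Finally, $\|X_n\|^2\le u^{-2n}A(u)$.
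\end{proof}

\subsection{Continuation to complex central charge}
Fix integers $m,m'\ge1$. Write $X_n^{m,m'}(\beta):=X_n(P_{m,m'},Q)$, and define
\[
\Pi_n:=\{(r+m,s+m'):r,s\ge1,\ rs\le n\},\qquad
S_n^{m,m'}(t):=\sum_{(p,q)\in\Pi_n}\log^+\frac1{|pt-q|}.
\]
By Lemma~\ref{lem:poles}, $X_n^{m,m'}$ is rational in $\beta$. Its poles lie at $0$, $\infty$ and the real solutions of $p\beta^2=q$ with $(p,q)\in\Pi_n$.

\begin{proposition}\label{prop:master}
Uniformly for $\beta$ in compact subsets of $\C\setminus\{0\}$ and for $n\ge1$,
\[
\log\|X_n^{m,m'}(\beta)\|\le Cn^{9/10}+S_n^{m,m'}(t).
\]
\end{proposition}
\begin{proof}
Let $0<\eps\le1$, $\eta=\eps/4$ and $\Lambda=\exp(\eps n+24\eps^{-4})$. First let $\beta$ be real, and put $L=2(|\beta|+|\beta|^{-1})/\eps$. The function
\[
X_n(P,Q)\prod_{rs\le n}\tanh\frac{\pi(P+P_{r,s})}{4L}
\]
is holomorphic and of polynomial growth in the strip $|\Imm P|\le L$. On the boundary each $\tanh$ has modulus one and Proposition~\ref{prop:energy} applies. By the Phragm\'en--Lindel\"of principle, its norm is at most $\Lambda$ throughout the strip. Evaluate at $P=P_{m,m'}$, and use
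\[
\frac{\pi|P_{p,q}|}{4L}\ge\frac{\eta|pt-q|}{t+1},\qquad \coth^2x\le1+x^{-2}.
\]
This gives
\begin{align}\label{eq:real}
\|X_n^{m,m'}(\beta)\|\le\Lambda\prod_{\Pi_n}\frac{\big(\eta^2(pt-q)^2+(t+1)^2\big)^{1/2}}{\eta|pt-q|}.
\end{align}

Now define
\[
G_{p,q}(\beta):=\eta(p\beta^2-q)+\beta^2-1+\im\beta\sqrt{2\eta(p+q)+4}.
\]
For real $\beta$, the modulus of $G_{p,q}$ is at least the corresponding numerator in \eqref{eq:real}, because $(pt-q)(t-1)\ge-(p+q)t$. Also, $-G_{p,q}(\im y)$ is a quadratic in $y$ with positive coefficients. Its roots have negative real part, so $G_{p,q}$ has no zero with $\Imm\beta\ge0$.

Thus the rational function $X_n^{m,m'}\prod_{\Pi_n}\eta(p\beta^2-q)/G_{p,q}$ has no pole in the upper half plane, and its norm is at most $\Lambda$ on the real line. The maximum principle gives the same bound for $\Imm\beta\ge0$. The lower half plane follows by complex conjugation. For $\beta$ in a compact set we conclude that
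\begin{align*}
\log\|X_n^{m,m'}\|&\le\log\Lambda+\sum_{\Pi_n}\log\Big(1+\frac{C\sqrt{p+q}}{\eps|pt-q|}\Big)\\
&\le\log\Lambda+S_n^{m,m'}(t)+\frac C\eps\sum_{\Pi_n}\frac{\sqrt{p+q}}{\max(1,|pt-q|)}.
\end{align*}
For fixed $r\le\sqrt n$, the terms of the last sum with $r\le s\le n/r$ total $O(\sqrt{n/r}\,\log2n)$. The same holds with $r$ and $s$ interchanged. The sum is therefore $O(n^{3/4}\log2n)$. Choose $\eps=n^{-1/8}$.
\end{proof}

\begin{lemma}\label{lem:arith}
If $t\ne0$ is not a positive rational, then $\limsup_nS_n^{m,m'}(t)/n\le B(t)$.
\end{lemma}
\begin{proof}
If $t\notin(0,\infty)$, then only finitely many pairs have $|pt-q|<1$. Let $t>0$ be irrational, with $B(t)<\infty$. The pairs that contribute have $p\le\mu=\sqrt{n/t}+O(1)$, and there are at most two for each $p$. Those with $|pt-q|\ge1/(2\mu)$ contribute $O(\mu\log\mu)$.

Any two of the remaining pairs satisfy $|pq'-p'q|<1$. They are therefore all multiples of one coprime pair $(p_0,q_0)$, and $p_0\to\infty$ with $n$. There are at most $\mu/p_0$ multiples, each contributing at most $(B(t)+o(1))p_0q_0$. Their total is at most $(B(t)+o(1))\mu q_0\le(B(t)+o(1))n$.
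\end{proof}

\section{Convergence of Genus $g$ Zhu Recursion}
\subsection{Casimir vectors of W-algebras}
Let $\g$ have rank $d$, simple roots $\alpha_i$, simple reflections $s_i$, and Weyl vector and covector $\varrho,\varrho^\vee$. Long roots have squared length $2$. For a positive root $\alpha$ put
\[
r_\alpha=2/|\alpha|^2,\qquad \beta_\alpha=\sqrt{r_\alpha}\,\beta,\qquad m_\alpha=\textup{ht}\,\alpha,\qquad m'_\alpha=\textup{ht}\,\alpha^\vee.
\]
Let $M$ be the Heisenberg VOA on the Cartan subalgebra, with $\bQ=\beta\varrho^\vee-\varrho/\beta$. Then
\begin{align}\label{eq:roots}
(\bQ,\alpha)/|\alpha|=P_{m_\alpha,m'_\alpha}(\beta_\alpha).
\end{align}
Write $e_i=\alpha_i/|\alpha_i|$ and $Q_i=(\bQ,e_i)$. Let $\Vir_i\subset M$ be generated by $\frac12e_i(-1)^2\vac+Q_ie_i(-2)\vac$, and let $M_i^\perp$ be the Heisenberg VOA on $e_i^\perp$. We use two standard facts about $V=\W_t(\g)$ \cite{FFr,FBZ,A}.

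\begin{itemize}
\item[(W1)] For $t\ne0$, the Miura map embeds $V$ in $M$ with conformal vector \eqref{eq:omega}. It is freely generated by vectors $W^1,\dots,W^d$ that depend polynomially on $\beta^{\pm1}$. Each $W^j$ is $I_j(a(-1))\vac$ plus terms of lower degree in the modes, where the $I_j$ are basic Weyl group invariants. In particular $V_1=0$.
\item[(W2)] For generic $t$, the VOA $V$ is simple and equals $\bigcap_i\Vir_i\otimes M_i^\perp$.
\end{itemize}

\begin{proposition}\label{prop:Cas}
The VOA $V$ is simple if $t\neq0$ is not a positive rational. For such $t$, and uniformly on compact subsets of $\C\setminus\{0\}$,
\begin{align}\label{eq:Cas}
\log\|\Omega_n\|\le Cn^{9/10}+\sum_{\alpha>0}S_n^{m_\alpha,m'_\alpha}(r_\alpha t),\qquad n\ge1.
\end{align}
\end{proposition}
\begin{proof}
Assume first that $t$ is generic. Let $F_\bP$ be the Fock module on which $h(0)$ acts by $(h,\bP+\bQ)$. Then $F_{-\bQ}=M$. The contragredient module $M'$ is identified with $F_\bQ$ by the form $u^T\sigma v$, where $\sigma$ is the isometry changing the sign of every boson.

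Let $\sigma_i$ change the sign of the boson $e_i$ alone, and let $X$ act on that boson. By \eqref{eq:int},
\[
R_i(\bP):=\sigma_iX\big((\bP,e_i),Q_i\big):F_\bP\to F_{s_i\bP}
\]
commutes with $\Vir_i\otimes M_i^\perp$, and hence with $V$. Composing these maps along a reduced word for the longest Weyl group element $w_0$ gives a $V$-module map $R(\bP):F_\bP\to F_{w_0\bP}$ that fixes $\vac$.

This map does not depend on the word. Indeed, by (W1), the mode of $W^j$ that raises the degree by $k\ge1$ is a polynomial in $\bP$ with leading term $\sum_i\partial_iI_j(\bP)a^i(-k)$. The Jacobian of the $I_j$ is not identically zero. So $\vac$ generates $F_\bP$ for generic $\bP$, and the independence follows by rationality in $\bP$.

Now take $\bP=\bQ$, so that $R:=R(\bQ)$ maps $M'$ to $M$. As we move along a reduced word, the momenta $(\bP,e_i)$ run through the numbers \eqref{eq:roots}, once for each positive root. Up to isometries, the factors of $R$ are therefore the operators $X^{m_\alpha,m'_\alpha}(\beta_\alpha)$, each acting on one boson.

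For any $i$, we may choose the word so that $R_i$ is applied last, and its momentum is then $Q_i$. By \eqref{eq:det}, $F(Q_i,Q_i)$ is generated by $\vac$, so this last factor has image $\Vir_i\otimes M_i^\perp$. By (W2), $R$ maps $M'$ into $V$. Its transpose is a module map $V\cong V'\to M$ fixing $\vac$, and so it is the inclusion. Hence $R$, viewed as a tensor in $M\otimes M$, equals $\sum_n\Omega_n$.

In each degree this is an identity between rational functions of $\beta$. The factors of $R$ are regular unless $t$ is a positive rational. Since the Miura map is injective, the inverse Gram matrices of $V$ are regular there too, and $V$ is simple. Finally,
\[
\|\Omega_n\|\le(\dim M_n)^{1/2}\prod_{\alpha>0}\max_{j\le n}\|X_j^{m_\alpha,m'_\alpha}(\beta_\alpha)\|,
\]
and $\log\dim M_n=O(\sqrt n)$. Apply Proposition~\ref{prop:master}.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $t_0$ be a rational number with denominator at most $n$, lying in a fixed compact subset of $(0,\infty)$. For large $n$, the vector $\Omega_n$ is holomorphic in $t$ for $0<|t-t_0|\le n^{-3}$. On the circle $|t-t_0|=n^{-3}$ we have $\log\|\Omega_n\|\le Cn^{9/10}$.
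\end{lemma}
\begin{proof}
The pairs contributing to \eqref{eq:Cas} have $p=O(\sqrt n)$, and there are $O(\sqrt n)$ of them. For each one, either $pr_\alpha t_0=q$ or $|pr_\alpha t_0-q|\ge1/n$. Thus $pr_\alpha t-q$ has no zero in the punctured disc, and has modulus at least $n^{-3}$ on the circle. The sum in \eqref{eq:Cas} is then $O(\sqrt n\log n)$.
\end{proof}

\subsection{The main theorems}
\begin{theorem}[Convergence]\label{th:conv}
Let $V=\W_t(\g)$ with $t\ne0$. If $t$ is a positive rational, assume that $V$ is simple. Put $b=B(t)\sum_{\alpha>0}r_\alpha$. Then every sewing series of $V$ converges when all $|\zeta_e|<e^{-b}$.

If $B(t)=0$, then $V$ has convergent sewing, and every $Z_V^{(g)}(\bm v,\bm y)$ converges locally uniformly for $(\bm w,\bm\rho)\in\Cg$ and distinct finite $y_k\in\D$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:crit} and \eqref{eq:affine}, it suffices to show that $\limsup_nn^{-1}\log\|\Omega_n\|\le b$. If $t$ is not a positive rational, this follows from Proposition~\ref{prop:Cas} and Lemma~\ref{lem:arith}, because $B(r_\alpha t)\le r_\alpha B(t)$. If $t$ is a positive rational, then simplicity makes $\Omega_n$ holomorphic at $t$. Lemma~\ref{lem:circle} and the maximum principle then give $\log\|\Omega_n\|\le Cn^{9/10}$.
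\end{proof}

We can now give the recursion of \cite{TW1} an analytic meaning. The last step of the proof is the residue expansion of meromorphic forms in \cite{TW2}.

\begin{theorem}[Convergent Genus $g$ Zhu Recursion]\label{th:Zhu}
Let $V$ be as in Theorem~\ref{th:conv}, with $B(t)=0$. Let $(\bm w,\bm\rho)\in\Cg$, let $y_1,\dots,y_n\in\D$ be distinct finite points, and let $u$ be quasiprimary of weight $N>0$. Then $Z_V^{(g)}(u,x;\bm v,\bm y)\,dx^N$ extends to a meromorphic $N$-form on $\mathcal S_g$ with poles only at the $y_k$, and
\begin{align}
Z_V^{(g)}(u,x;\bm v,\bm y)={}&\sum_{a=1}^g\sum_{\ell=0}^{2N-2}\theta_a(x;\ell)\,o_a(\ell)\notag\\
&+\sum_{k=1}^n\sum_{j\ge0}\frac{1}{j!}\partial_{y_k}^j\psi_N(x,y_k)\,Z_V^{(g)}(\dots;u(j)v_k,y_k;\dots).\label{eq:Zhu}
\end{align}
Here $o_a(\ell)$ is the series \eqref{eq:Zg} with $u(\ell)$ applied to the vector at $w_a$. Every series in \eqref{eq:Zhu} converges.
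\end{theorem}
\begin{proof}
Since $V_1=0$, we have $N\ge2$. Write $F(x)=Z_V^{(g)}(u,x;\bm v,\bm y)$. In \eqref{eq:affine} we may take $r_a=(1-\eta)|\rho_a|^{1/2}$ and $r_{-a}=(1+2\eta)|\rho_a|^{1/2}$ for small $\eta>0$, and still have $|\zeta_a|<1$. Thus $F$ also converges uniformly near each circle $\calC_a$. Termwise integration gives
\[
o_a(m)=\frac1{2\pi\im}\oint_{\calC_a}F(x)(x-w_a)^m\,dx,\qquad m\in\Z,
\]
and shows that this series converges. In the same way, the principal part of $F$ at $y_k$ is the finite sum
\[
\sum_{j\ge0}(x-y_k)^{-j-1}Z_V^{(g)}(\dots;u(j)v_k,y_k;\dots).
\]
Each term of $F$ is $O(x^{-2N})$ at infinity. By uniform convergence on a large circle, so is $F$.

Invariance of the bilinear form gives
\[
(u(m)\otimes1)\Omega_j=(-1)^N\big(1\otimes u(2N-2-m)\big)\Omega_{j+N-m-1}.
\]
Hence $o_a(m)=(-1)^N\rho_a^{m+1-N}o_{-a}(2N-2-m)$. Comparing Laurent coefficients, this says that $F(\gamma_ax)\gamma_a'(x)^N=F(x)$ near $\calC_a$. Therefore $F(x)\,dx^N$ descends to $\mathcal S_g$.

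Finally, apply the residue theorem on $\D$ to $\psi_N(x,y)F(y)\,dy$. There is no residue at infinity. The residue at $y=x$ is $-F(x)$, and the residues at the $y_k$ give the second line of \eqref{eq:Zhu}. Since $\gamma_a$ reverses the orientation of $\calC_a$, the integrals over $\calC_a$ and $\calC_{-a}$ combine by \eqref{eq:theta} to give the first line.
\end{proof}

\begin{remark}
Differentiating \eqref{eq:Zhu} in $x$ gives the recursion for the vectors $L(-1)^iu$. Together with $\vac$, these span $V$.
\end{remark}

\section{The Virasoro VOA}
\subsection{The exact conditions for convergence}
Let $V_c=\W_t(\mathfrak{sl}_2)$ be the universal Virasoro VOA, and let $L_c$ be its simple quotient.

\begin{theorem}\label{th:Vir}
Let $c=13-6t-6/t$ be any complex number, and let $g\ge2$.
\begin{enumerate}
\item[(i)] $L_c$ has convergent sewing if and only if $B(t)=0$. In that case its genus $g$ correlation functions converge on all of $\Cg$.
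\item[(ii)] The partition function $Z^{(g)}_{L_c}$ converges on some non-empty open subset of $\Cg$ if and only if $B(t)<\infty$.
\end{enumerate}
\end{theorem}

We have $L_c=V_c$ unless $t=q/p$ for coprime $p,q\ge2$. In that exceptional case $L_c$ is $C_2$-cofinite \cite{DLM}, and convergence is Gui's theorem \cite{G}. In all other cases sufficiency is Theorem~\ref{th:conv}, with $b=B(t)$. It remains to prove necessity.

Let $B=B(t)>0$. Choose a sequence of coprime pairs $p,q\to\infty$ that attains the upper limit in \eqref{eq:B}, and put
\[
t_0=q/p,\qquad (r,s)=(p-1,q-1),\qquad n=rs .
\]
Then $n$ is even and
\begin{align}\label{eq:approx}
n^{-1}\log|t-t_0|\to-B.
\end{align}
We study the algebras with parameter $\tau=t_0+\delta$, identified as vector spaces by their monomial bases. Their correlation functions are polynomial in the central charge. Estimates written $O(\delta^j)$ refer to $\delta\to0$ for fixed $p,q$.

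\subsection{The pole at a minimal model}
Let $\chi_{r,s}(\tau)=L(-1)^n+\cdots$ give the singular vector of degree $n$ in the Verma module of highest weight
\[
h_{r,s}(\tau)=\frac{(r\tau-s)^2-(\tau-1)^2}{4\tau}.
\]
Note that $h_{r,s}(t_0)=0$. Put $\chi=\chi_{r,s}(t_0)\vac$, with coefficients independent of $\tau$. We use three known results.

\begin{itemize}
\item[(V1)] At $\tau=t_0$, the radical of the bilinear form is a proper ideal. It vanishes in degrees below $n$, and equals $\C\chi$ in degree $n$ \cite{FFu,IK}.
\item[(V2)] At $\tau=t_0$, the zero mode $o(\chi)=\chi(n-1)$ acts on a highest weight vector of weight $\frac12(P^2-Q^2)$ by
\[
\pm\prod_{k,l}\tfrac12(2P+P_{k,l})P_{k,l},
\]
where $k=1-r,3-r,\dots,r-1$ and $l=1-s,3-s,\dots,s-1$. This is the Feigin--Fuchs product formula \cite{FFu,IK}.
\item[(V3)] Consider the value of the bilinear form on two copies of $\chi_{r,s}(\tau)v_h$, in the Verma module of highest weight $h$. Its derivative in $h$ at $h=h_{r,s}(\tau)$ is
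\[
\pm2\prod_{k,l}\sqrt2\,P_{k,l},
\]
where $1-r\le k\le r$, $1-s\le l\le s$ and $(k,l)\ne(0,0),(r,s)$. This was found in \cite{Za} and proved in \cite{Y}.
\end{itemize}

By (V1), $\chi$ is a highest weight vector at $t_0$, and any genus zero function with an entry $\chi$ is $O(\delta)$. The action of $L(1)$ does not involve the central charge, so $\chi$ is quasiprimary for every $\tau$. Define $\lambda$ and $\nu$ by
\[
o(\chi)\chi=\lambda\chi+O(\delta),\qquad \langle\chi,\chi\rangle=\nu\delta+O(\delta^2).
\]
Since $\langle\chi,v\rangle=O(\delta)$ for every $v$, we have
\begin{align}\label{eq:moments}
\langle\chi,o(\chi)^j\chi\rangle=\lambda^j\nu\delta+O(\delta^2),\qquad j\ge0.
\end{align}

\begin{lemma}\label{lem:size}
We have $\nu\ne0$, and $|\lambda^2/\nu|=(27/16)^{3n}e^{o(n)}$ along the sequence.
\end{lemma}
\begin{proof}
The number $\lambda$ is given by (V2) with $P=P_{r,-s}$, which corresponds to weight $n$. The quantity in (V3) vanishes identically along $h=h_{r,s}(\tau)$. Differentiating this identity shows that $\nu$ is, up to sign, the product in (V3) times $h_{r,s}'(t_0)=p(p-q)/(2q)$. Here we may replace $\chi_{r,s}(\tau)$ by $\chi_{r,s}(t_0)$, since this changes the value of the form on $V_c$ by $O(\delta^2)$.

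At $t_0$ we have $\sqrt{2pq}\,P_{k,l}=kq-lp$. Put $x=k/p$ and $y=l/q$. The $n$ factors in (V2) have modulus
\[
\tfrac14pq\,(4+x-y+o(1))\,|x-y|,
\]
and the $4n-2$ factors in (V3) have modulus $\sqrt{pq}\,|x-y|$. In each product the points $(x,y)$ equidistribute in $[-1,1]^2$.

Since $p$ and $q$ are coprime, the integer $kq-lp$ is never zero in either product, and it takes each value at most twice. So $\nu\neq0$. Also, for small $\kappa>0$, the terms with $|x-y|<\kappa$ contribute $O(\kappa\log(1/\kappa))$ to the averages of $\log|x-y|$. The Riemann sums therefore converge. With $\mathbb E$ denoting the average over the square,
\[
n^{-1}\log|\lambda^2/\nu|\to-2\log4+2\,\mathbb E\log(4+x-y)-2\,\mathbb E\log|x-y|.
\]
Direct integration gives
\[
\mathbb E\log|x-y|=\log2-\tfrac32,\qquad \mathbb E\log(4+x-y)=\tfrac92\log3-3\log2-\tfrac32.
\]
The limit is $9\log3-12\log2=3\log(27/16)$.
\end{proof}

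Inverting the Gram matrix in a basis that contains $\chi$ now gives
\begin{align}\label{eq:pole}
\Omega_n=\frac{\chi\otimes\chi}{\nu\delta}+O(1).
\end{align}
We combine this with Cauchy's formula. If $Y(\tau)$ is holomorphic for $0<|\delta|\le n^{-3}$ and has at most a simple pole at $t_0$, then for large $n$
\begin{align}\label{eq:Cauchy}
\Big|Y(t)-\frac{\textup{Res}_{t_0}Y}{t-t_0}\Big|\le2\max_{|\delta|=n^{-3}}|Y|.
\end{align}

\subsection{Divergence}
\begin{proof}[Proof of necessity in Theorem~\ref{th:Vir}(i)]
For $0<\vartheta<1$, the charts
\[
f_j(z)=e^{2\pi\im j/3}\Big(\frac{1+\vartheta z}{1-\vartheta z}\Big)^{2/3},\qquad j=0,1,2,
\]
take values in three disjoint sectors. For $\vartheta=1$ they form Witten's three-string vertex \cite{W}. We have $|f_j'(0)|=4\vartheta/3$ and $|f_i(0)-f_j(0)|=\sqrt3$ for $i\neq j$. Take two spheres with these charts and pair the charts with equal labels. This gives a sewing series of genus two. Let $Y=Z_{n,n,n}$.

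Substitute \eqref{eq:pole} for the three Casimir vectors. A term with $j\ge1$ singular factors has an entry $\chi$ on each sphere, so it is $O(\delta^{2-j})$. Only $j=3$ can produce a pole. Now $U(f_j)\chi=f_j'(0)^n\chi+O(\delta)$. M\"obius covariance and \eqref{eq:moments} therefore give
\[
\Phi_{\bm f}(\chi\otimes\chi\otimes\chi)=\lambda\nu\delta\,\prod_jf_j'(0)^n\prod_{i<j}(f_i(0)-f_j(0))^{-n}+O(\delta^2).
\]
So the pole of $Y$ is simple, and by Lemma~\ref{lem:size}
\[
|\textup{Res}_{t_0}Y|=\Big(\frac{16\vartheta^2}{27}\Big)^{3n}\Big|\frac{\lambda^2}{\nu}\Big|=\vartheta^{6n}e^{o(n)}.
\]
By Corollary~\ref{cor:crit} and Lemma~\ref{lem:circle}, the right side of \eqref{eq:Cauchy} is at most $e^{o(n)}$. Choose $\vartheta$ with $B+6\log\vartheta>0$. Then \eqref{eq:approx} gives
\[
\liminf n^{-1}\log|Z_{n,n,n}(t)|\ge B+6\log\vartheta>0
\]
along the sequence. The series diverges at $\zeta_1=\zeta_2=\zeta_3=\zeta$ for $\zeta<1$ sufficiently close to $1$.
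\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:Vir}(ii)]
Let $B=\infty$. The coefficient $Z_{n,n}(\bm w)$ of $\rho_1^n\rho_2^n$ in $Z^{(g)}_{V_c}$ depends only on $w_{\pm1},w_{\pm2}$. Put $(w_{-1},w_1,w_{-2},w_2)=(z_1,z_2,z_3,0)$, and expand in the region $|z_1|>|z_2|>|z_3|>0$. Let $Y$ be the coefficient of $z_1^{-2n}z_2^{-n}z_3^{-n}$. It is a Cauchy integral over the torus $|z_1|=3$, $|z_2|=2$, $|z_3|=1$.

Substitute \eqref{eq:pole} again. Only the term with two singular factors can have a pole. Since $\chi$ is quasiprimary of even weight, this term equals $\langle\chi,o(\chi)^2\chi\rangle/(\nu\delta)^2$. By \eqref{eq:moments}, $Y$ has a simple pole with residue $\lambda^2/\nu$.

Apply Corollary~\ref{cor:crit} with affine charts of radius $1/3$, together with Lemma~\ref{lem:circle}. This bounds the right side of \eqref{eq:Cauchy} by $C^n$. Lemma~\ref{lem:size} and \eqref{eq:approx} now give $|Y(t)|^{1/n}\to\infty$.

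Suppose that $Z^{(g)}_{V_c}$ converges on a non-empty open set. By Baire's theorem, $|Z_{n,n}(\bm w)|\le C^n$ on some ball, with $C$ independent of $n$. The product of $Z_{n,n}$ with $\prod_{a<b}(w_a-w_b)^{2n}$, taken over its four variables, is a polynomial of degree $8n$. By Cauchy's estimates on the ball, this polynomial is at most exponential in $n$ on every compact set, and in particular on the torus above. Hence $|Y(t)|^{1/n}$ is bounded, a contradiction.
\end{proof}

\begin{remark}
The set where $B(t)=\infty$ is a dense $G_\delta$ in $(0,\infty)$. It contains $t=\sum_j1/n_j$, where $n_1=2$ and $n_{j+1}=2^{n_j^3}$. For such $t$, the VOA $V_c$ satisfies all the hypotheses of \cite{TW1}, and its genus one trace converges for $|q|<1$. Nevertheless, its partition function in each genus $g\ge2$ converges on no open set.
\end{remark}

\begin{remark}
Three questions remain open. For $0<B(t)<\infty$, the proof of Theorem~\ref{th:Vir}(i) uses non-circular charts, and we have not determined whether the Schottky series itself must diverge somewhere in $\Cg$. We have proved necessity only for $\g=\mathfrak{sl}_2$. Finally, our estimates do not cover affine VOAs or the intertwiner correlation functions of \cite{TW2}.
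\end{remark}

\end{document}
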